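\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}

\numberwithin{equation}{section}

\title{Zamolodchikov integrability via row spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pylyavskyy proved that under bipartite mutation of the quiver
$A_m \square A_{2n-1}^{(1)}$, the values at any vertex of the $j$-th level
satisfy a linear recurrence of order $n\binom{m+1}{j}$.
We give a short proof by linear algebra. The values at level $j$ fill a matrix
of rank at most $\binom{m+1}{j}$, and the recurrence is the Cayley--Hamilton
theorem for a shift acting on the row space of that matrix.
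We also show that the order cannot be lowered, as Pylyavskyy expected.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The quiver $A_m \square A_{2n-1}^{(1)}$}

Fix $m,n\ge 1$. The \emph{box product} $A_m \square A_{2n-1}^{(1)}$ is a quiver
drawn on a cylinder.
\begin{itemize}
\item It has a vertex $(j,i)$ for each $1\le j\le m$ and $i\in\ZZ/2n\ZZ$. We call
$j$ the \emph{level}. The vertex is black if $i+j$ is even, and white otherwise.
\item Vertical arrows join $(j,i)$ to $(j\pm1,i)$ and point from black to white.
\item Horizontal arrows join $(j,i)$ to $(j,i\pm1)$ and point from white to black.
For $n=1$ they are double.
\end{itemize}
Put an indeterminate $x_{j,i}$ at each vertex, and let $\FF$ be the field of
rational functions in these. \emph{Mutation} at a vertex replaces its variable $x$
by $(P_{\mathrm{in}}+P_{\mathrm{out}})/x$, where $P_{\mathrm{in}}$ and
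$P_{\mathrm{out}}$ are the products of the neighboring variables over incoming and
over outgoing arrows. Write $\mu_+$ for mutation at all black vertices and $\mu_-$
for mutation at all white ones. The effect of either on the quiver is to reverse
every arrow, so $\mu=\mu_-\mu_+$ can be iterated.

\subsection{The $T$-system}

The variables produced in this way are the elements $T_j(i,t)\in\FF$, with
$i,t\in\ZZ$ and $i+j+t$ even, that satisfy the \emph{$T$-system}
\begin{equation}\label{eq:T}
T_j(i,t+1)\,T_j(i,t-1)=T_j(i+1,t)\,T_j(i-1,t)+T_{j+1}(i,t)\,T_{j-1}(i,t)
\end{equation}
for $1\le j\le m$, together with the boundary conditions
\begin{equation}\label{eq:bd}
T_0=T_{m+1}=1,\qquad T_j(i+2n,t)=T_j(i,t).
\end{equation}
The initial variable $x_{j,i}$ is $T_j(i,0)$ at a black vertex and $T_j(i,1)$ at a
white one, and $\mu$ is the automorphism of $\FF$ that increases $t$ by $2$.
Every $T_j(i,t)$ is a subtraction-free expression in the initial variables. Hence
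it is nonzero, and it can be evaluated at any positive initial values.

\subsection{Zamolodchikov integrability}

Following \cite{P}, a sequence $(y_s)_{s\in\ZZ}$ in $\FF$ is
\emph{linearizable of order $k$} if there are $c_1,\ldots,c_k\in\FF$ with
$$y_s=c_1y_{s-1}+\cdots+c_ky_{s-k}\quad\text{for all } s\in\ZZ.$$
The quiver is \emph{Zamolodchikov integrable} if the sequence $y_s=\mu^s(x_{j,i})$
is linearizable at every vertex.

\begin{remark}
The shortest recurrence for $\mu^s(x_{j,i})$ is unique, and $\mu$ takes it to a
recurrence of the same order for the same sequence. So its coefficients are
automatically conserved by $\mu$.
\end{remark}

The purpose of this note is to give a simple proof of the main result of \cite{P},
including the bound on the order.

\begin{theorem}[{\cite[Theorems 1.12 and 1.13]{P}}]\label{thm:main}
The quiver $A_m \square A_{2n-1}^{(1)}$ is Zamolodchikov integrable. At each
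vertex $(j,i)$ the sequence $\mu^s(x_{j,i})$ is linearizable of order
$n\binom{m+1}{j}$.
\end{theorem}

\begin{example}\label{ex:1}
Take $m=3$, $n=1$, $j=1$, and set all initial variables to $1$. The sequence at the
black vertex is $1,2,22,377,7110,136513,\ldots$, as in \cite[Example 1.11]{P}. It
satisfies
$$y_s=23y_{s-1}-73y_{s-2}+23y_{s-3}-y_{s-4}.$$
\end{example}

The proof occupies Sections \ref{sec:minors} and \ref{sec:proof}. The only results
it quotes are the Desnanot--Jacobi identity and the Cayley--Hamilton theorem.

It is suggested in \cite{P}, without proof, that this order is the least possible.
We confirm this in Section \ref{sec:min}, which the proof of
Theorem \ref{thm:main} does not use.

\begin{theorem}\label{thm:min}
The sequence $\mu^s(x_{j,i})$ is not linearizable of any order smaller than
$n\binom{m+1}{j}$.
\end{theorem}

\begin{remark}
The case $m=1$ of Theorem \ref{thm:main} goes back to Assem--Reutenauer--Smith
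\cite{ARS} and Keller--Scherotzke \cite{KS}, and the case $n=j=1$ to
Di Francesco--Kedem \cite{DK2}. We know of two proofs of the general case.
\begin{itemize}
\item Pylyavskyy \cite{P} builds a seed inside the ring of $SL_{m+1}$-invariants of
$2n$ vectors and a matrix, where $\mu^n$ acts by Dehn twists of an annulus. One
must then show that the seed is algebraically independent. This takes a Krull
dimension count and a skein-theoretic argument with tensor diagrams.
\item Galashin and Pylyavskyy \cite{GP1} specialize Speyer's formula \cite{S} to
express the variables through domino tilings, and derive the recurrence from
tilings of a cylinder; see also their network version \cite{GP2}. This gives a
combinatorial formula for the coefficients as well, which our proof does not.
\end{itemize}
We work with the given solution of \eqref{eq:T} itself. There is no model to
construct, and so nothing to prove about its genericity or its agreement with the
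$T$-system.
\end{remark}

\begin{remark}
The ingredients have a history. The determinant formula in Lemma \ref{lem:det} is
due to Bazhanov--Reshetikhin \cite{BaR} and Kuniba--Nakanishi--Suzuki \cite{KNS}.
The closest work to ours is that of Di Francesco--Kedem
\cite[Theorems 3.1 and 3.2]{DK1} and Bergeron--Reutenauer
\cite[Proposition 1]{BeR}. Without assuming periodicity in $i$, they use the
Desnanot--Jacobi identity to show that the first level has rank $m+1$, or
equivalently that it obeys linear relations with variable coefficients. This is the
case $j=1$ of \eqref{eq:rank} below, and we include the short proof. Applying the
Cayley--Hamilton theorem to a monodromy matrix is a familiar way to obtain constant
coefficients, see \cite{FH,Pa}, and antisymmetry is also the source of the binomial
coefficient in \cite{P,GP1,GP2}. What we add is that the rank bound at level $j$
gives Theorem \ref{thm:main} at once, through the action of a shift on the row
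space. Theorem \ref{thm:min} is new as far as we know.
\end{remark}

\section{Matrices and minors}\label{sec:minors}

\subsection{Solid minors}

Let $M=(M(a,b))_{a,b\in\ZZ}$ be a matrix over a field. Its rows are sequences
indexed by $b\in\ZZ$, and its \emph{rank} is the dimension of their span. The
\emph{solid minors}
$$D_j(a,b)=\det\big(M(a+p,b+q)\big)_{0\le p,q<j}$$
of size $j$ form another such matrix $D_j$. Thus $D_1=M$, and we set $D_0=1$. The
Desnanot--Jacobi identity \cite[Theorem 3.12]{Br} states that for all $j\ge1$
\begin{equation}\label{eq:DJ}
D_{j+1}(a,b)\,D_{j-1}(a+1,b+1)
=D_j(a,b)\,D_j(a+1,b+1)-D_j(a+1,b)\,D_j(a,b+1).
\end{equation}

\subsection{A bound on the rank}

\begin{lemma}\label{lem:rank}
Suppose that $D_N$ has no zero entry and $D_{N+1}=0$. Then $D_j$ has rank at most
$\binom Nj$ for $1\le j\le N$.
\end{lemma}

\begin{proof}
Let $u_a$ be row $a$ of $M$, and fix $a$. For each $b$, since $D_N(a,b)\ne0$,
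exactly one linear combination $g_b$ of $u_a,\ldots,u_{a+N-1}$ agrees with
$u_{a+N}$ in columns $b,\ldots,b+N-1$. Subtracting it from the last row of the
determinant $D_{N+1}(a,b)$ gives
$$0=D_{N+1}(a,b)=D_N(a,b)\cdot(u_{a+N}-g_b)(b+N).$$
So $g_b$ agrees with $u_{a+N}$ in column $b+N$ too, and $g_b=g_{b+1}$ by
uniqueness. Hence all the $g_b$ coincide, and they equal $u_{a+N}$. The span of
$u_a,\ldots,u_{a+N-1}$ therefore contains the span of $u_{a+1},\ldots,u_{a+N}$.
Both have dimension $N$, so they are equal. Thus all rows of $M$ lie in a single
space, with a basis $f_1,\ldots,f_N$.

Row $a$ of $D_j$ is multilinear and alternating in $u_a,\ldots,u_{a+j-1}$.
Expanding these in the basis writes it as a linear combination of the $\binom Nj$
sequences
$$b\mapsto\det\big(f_k(b+q)\big)_{k\in I,\ 0\le q<j},$$
where $I$ runs over the $j$-element subsets of $\{1,\ldots,N\}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

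\subsection{Levels as matrices}

Arrange the values at level $j$ in the matrix
$$\tau_j(a,b)=T_j(a-b,\;a+b+j),\qquad a,b\in\ZZ.$$
Each pair $(i,t)$ with $i+j+t$ even arises from exactly one pair $(a,b)$, and $\mu$
sends $\tau_j(a,b)$ to $\tau_j(a+1,b+1)$. Equation \eqref{eq:T} at
$(i,t)=(a-b,\,a+b+j+1)$ reads
\begin{equation}\label{eq:tau}
\tau_{j+1}(a,b)\,\tau_{j-1}(a+1,b+1)
=\tau_j(a,b)\,\tau_j(a+1,b+1)-\tau_j(a+1,b)\,\tau_j(a,b+1)
\end{equation}
for $1\le j\le m$, and \eqref{eq:bd} becomes
\begin{equation}\label{eq:per}
\tau_0=\tau_{m+1}=1,\qquad \tau_j(a+n,b)=\tau_j(a,b+n).
\end{equation}

\begin{lemma}\label{lem:det}
The solid minors of $M=\tau_1$ are $D_j=\tau_j$ for $0\le j\le m+1$, and
$D_{m+2}=0$.
\end{lemma}

\begin{proof}
We have $D_0=\tau_0$ and $D_1=\tau_1$. The recursions \eqref{eq:DJ} and
\eqref{eq:tau} are the same, and $\tau_{j-1}$ has no zero entry, so the first claim
follows by induction on $j$. For $j=m+1$, identity \eqref{eq:DJ} now gives
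$D_{m+2}(a,b)\,\tau_m(a+1,b+1)=1-1=0$.
\end{proof}

Since $D_{m+1}=1$ and $D_{m+2}=0$, Lemma \ref{lem:rank} applies with $N=m+1$ and
yields
\begin{equation}\label{eq:rank}
\operatorname{rank}\tau_j\le\binom{m+1}{j}.
\end{equation}

\subsection{Integrability via the shift of columns}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be the span over $\FF$ of the rows of $\tau_j$, and let $d=\dim V$. By
\eqref{eq:per}, the shift $(Sf)(b)=f(b+2n)$ takes row $a$ to row $a+2n$. So $S$ is
a linear operator on $V$. Let $z^d-c_1z^{d-1}-\cdots-c_d$ be its characteristic
polynomial. The Cayley--Hamilton theorem, followed by \eqref{eq:per}, gives
$$\tau_j(a,b)=\sum_{k=1}^d c_k\,\tau_j(a,\,b-2nk)
=\sum_{k=1}^d c_k\,\tau_j(a-nk,\,b-nk)$$
for all $a,b$. The sequence $y_s=\mu^s(x_{j,i})$ is a diagonal
$\tau_j(a_0+s,b_0+s)$ of this matrix. Hence
$$y_s=c_1y_{s-n}+c_2y_{s-2n}+\cdots+c_dy_{s-dn}\quad\text{for all } s\in\ZZ.$$
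By \eqref{eq:rank} we have $dn\le n\binom{m+1}{j}$. Appending zero coefficients if
necessary, we get a recurrence of order $n\binom{m+1}{j}$.
\end{proof}

\begin{example}
In Example \ref{ex:1}, the matrix $\tau_1$ contains the solid block
$$\begin{pmatrix}
1&1&2&6&22\\
1&2&6&22&89\\
2&6&22&89&377\\
6&22&89&377&1630\\
22&89&377&1630&7110
\end{pmatrix}.$$
Its leading minors are $1,1,2,1,0$, and the sequence $y_s$ runs down its diagonal.
The row space of $\tau_1$ has dimension $4$. The shift by two columns acts on it
with characteristic polynomial $z^4-23z^3+73z^2-23z+1$.
\end{example}

\section{Proof of minimality}\label{sec:min}

It remains to establish Theorem \ref{thm:min}. Fix the vertex $(j,i)$, write
$y_s=\tau_j(a_0+s,b_0+s)$ as above, and put $N=m+1$ and $r=n\binom Nj$. A
recurrence of order less than $r$ would make the determinant
$$H=\det(y_{s+s'})_{0\le s,s'<r}$$
vanish in $\FF$. So it is enough to find positive initial values at which $H\ne0$.

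Suppose that a real matrix $M$ satisfies
\begin{equation}\label{eq:M}
M(a+n,b)=M(a,b+n),\qquad D_1,\ldots,D_m>0 \text{ entrywise},\qquad D_N=1.
\end{equation}
By \eqref{eq:DJ} its solid minors solve \eqref{eq:tau} and \eqref{eq:per}. They are
therefore the values of the $\tau_\ell$ at some positive initial data. We look for
such an $M$ among sums of exponentials.

Choose reals $0<\lambda_1<\cdots<\lambda_N$ with product $1$, such that the numbers
$\lambda_I=\prod_{k\in I}\lambda_k$ are distinct as $I$ runs over the $j$-element
subsets of $[N]=\{1,\ldots,N\}$. For instance, take $\lambda_k$ proportional to
$2^{2^k}$. Identify $\RR^n$ with the real $n$-periodic functions on $\ZZ$. For
$\phi=(\phi_1,\ldots,\phi_N)\in(\RR^n)^N$ let
$$M(a,b)=\sum_{k=1}^N\phi_k(a)\,\lambda_k^{a+b}.$$
The first condition in \eqref{eq:M} holds, and the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
D_\ell(a,b)=\sum_{|I|=\ell}\lambda_I^{a+b}E_I(a),\qquad
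E_I(a)=\det\big(\lambda_k^q\big)\cdot\det\big(\phi_k(a+q)\,\lambda_k^q\big),
\end{equation}
where both determinants are indexed by $k\in I$ and $0\le q<|I|$. The function
$E_I\in\RR^n$ depends only on the $\phi_k$ with $k\in I$, and is linear in each of
them.

Let $\phi^0$ be the point at which every $\phi_k$ equals the same constant
$\kappa>0$. There each $E_I$ is the positive constant
$\kappa^{|I|}\det(\lambda_k^q)^2$. We choose $\kappa$ so that $E_{[N]}=1$ at
$\phi^0$.

\begin{lemma}\label{lem:inv}
For $k\in I$, the partial derivative
$\partial E_I/\partial\phi_k\colon\RR^n\to\RR^n$ is invertible at $\phi^0$.
\end{lemma}

\begin{proof}
This is the linear map $\phi_k\mapsto E_I$ with the other arguments set to
$\kappa$. Over $\mathbb C$ it is diagonal in the basis of functions
$a\mapsto\zeta^a$, $\zeta^n=1$. The eigenvalue is $\kappa^{|I|-1}$ times two
Vandermonde determinants, one in the $\lambda_l$ with $l\in I$, and one in the same
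numbers with $\lambda_k$ replaced by $\zeta\lambda_k$. In both, the numbers have
distinct absolute values, so the eigenvalue is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $\mathcal P=\{\phi: E_{[N]}=1\}$. By Lemma \ref{lem:inv} and the implicit
function theorem, $\mathcal P$ is a manifold near $\phi^0$, and for any $l$ the
$\phi_k$ with $k\ne l$ are local coordinates on it. Given $I$ with $|I|=j$, we can
take $l\notin I$ because $j<N$. Then $E_I$ involves only these coordinates, and
Lemma \ref{lem:inv} shows that $E_I\colon\mathcal P\to\RR^n$ is a submersion at
$\phi^0$. Choose a neighborhood $U$ of $\phi^0$ in $\mathcal P$ on which all these
maps are submersions and the functions $E_K$, $K\subseteq[N]$, are all positive.
By \eqref{eq:CB} and $\lambda_{[N]}=1$, condition \eqref{eq:M} holds on $U$.

The functions whose $n$ Fourier coefficients are all nonzero form an open dense
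subset of $\RR^n$. Submersions are open maps, so the preimage of this subset under
each $E_I$ with $|I|=j$ is open and dense in $U$. Pick $\phi$ in the intersection
of these finitely many preimages. Expanding each $E_I$ in \eqref{eq:CB} in its
Fourier series, we obtain
$$y_s=D_j(a_0+s,b_0+s)=\sum_{|I|=j}\ \sum_{\zeta^n=1}
\gamma_{I,\zeta}\,(\zeta\lambda_I^2)^s
\qquad\text{with all }\gamma_{I,\zeta}\ne0.$$
The $r$ numbers $\zeta\lambda_I^2$ are distinct. The determinant $H$ is the square
of their Vandermonde determinant times the product of the $\gamma_{I,\zeta}$, so
$H\ne0$.
\end{proof}

\end{document}
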